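# Efficient inference on the dynamics of weak factors in high-dimensional time series: information bound, CLT and applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the smallest asymptotic variance with which the temporal dependence of latent factors can be estimated from a $p$-dimensional time series of length $T$, when $p/T\to c$, the loadings are unknown and the factors have bounded strength. The parameters covered include the spiked eigenvalues of the population autocovariance matrices. (1) The local minimax bound has a closed form for a general matrix-valued spectral density, and it is finite exactly when $c$ is below an explicit critical value. (2) Under a separation condition, the bound is attained by an estimator computed from one eigenvector of a weighted sum of sample autocovariance matrices of all lags. As an application, we obtain a two-sample autocovariance test that attains the local power envelope.

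## 1 Introduction

A factor model replaces a large panel of time series by a few latent series that carry its temporal dependence. Lam, Yao and Bathia (2011) and Lam and Yao (2012) recover these series from sample autocovariance matrices. Bi, Han, Nie and Yang (2022) prove a central limit theorem (CLT) for the spiked eigenvalues of these matrices, and use it to compare the factor dynamics of two panels. They require the factor strengths to diverge, and their centering is defined implicitly. Their work leaves a more basic question open: how accurately can the dynamics of the factors be learned at all, and by what procedure?

This paper answers that question for factors of bounded strength. In this regime the loadings cannot be estimated consistently, so they form a nuisance parameter whose effect does not vanish. Let $s$ be the spectral density matrix of the factors, and let $\psi(s)$ be a smooth parameter with gradient $\phi$. We prove that the efficient variance at rate $\sqrt T$ is

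$$V=2\int\operatorname{tr}\big[\{\phi(s+Q^{-1})\}^2\big]-\frac2c\operatorname{tr}\big[\{N(Q^{-1}-I)\}^2\big],\qquad N=\int s\phi,\tag{1.1}$$

where $Q$ solves one matrix equation. With known loadings, the classical bound is (1.1) with $Q=I$.

Likelihood methods for pervasive factors are studied by Doz, Giannone and Reichlin (2012) and Bai and Li (2012). For weak factors, Onatski (2012) describes the inconsistency of principal components, and Li, Wang and Yao (2017) find the limits of the lag-one singular values. With independent observations, Paul (2007) proves a CLT for outlying eigenvalues. Dharmawansa, Johnstone and Onatski (2014) prove local asymptotic normality above the phase transition, and Johnstone and Onatski (2020) treat testing below it. In those models the signal has no dynamics.

For one factor, diagonalizing its temporal covariance gives a heteroscedastic principal component problem. Hong, Yang, Fessler and Balzano (2023) find the optimal weights for that problem, and Zhang and Mondelli (2024) find its recovery threshold and first-order Bayes risk. The scalar forms of our weight and of the equation for $Q$ are theirs. Related block matrices appear in Yang, Sen and Lu (2026). These results concern quantities of order one. To our knowledge, no efficiency bound at the scale $T^{-1/2}$ was known for the dynamics of weak factors.

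The main difficulty is the likelihood. As in Moreira (2009), we remove the loadings by invariance. The resulting likelihood is an integral over a Stiefel manifold, and with interacting factors it is not governed by an extreme eigenvalue. We do not evaluate it. Instead we integrate by parts under the posterior law of the loadings, and show that our estimator equals the exact score in one direction up to a negligible error. The lower bound and the CLT both follow from this identity.

Like Bi et al. (2022), we assume isotropic Gaussian noise. Unlike them, we keep the number of factors and the lags in $\psi$ fixed. The optimality statements are for Gaussian factors, and the CLT is extended to independent non-Gaussian factors.

Section 2 gives the setting, Section 3 the main results and Section 4 the test. All proofs are in the appendices.

## 2 Model Setting

We observe $Y=(y_1,\dots,y_T)$, where

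$$y_t=Uf_t+U'f'_t+\epsilon_t\in\mathbb R^p.\tag{2.1}$$

The unknown $p\times K$ matrix $(U,U')$ has orthonormal columns. The factors of interest $f_t$ have dimension $d$, and the $K-d\ge0$ factors $f'_t$ are a nuisance. The independent factors of Bi et al. (2022) are treated one at a time with $d=1$. Factors with general joint dynamics correspond to $d=K$.

Write $\gamma(k)=\mathbb Ef_{t+k}f_t^\top$ and $s(\omega)=\sum_k\gamma(k)e^{-ik\omega}$, and define $s'$ in the same way. The sign $\int$ denotes the average over $\omega\in[-\pi,\pi]$. For a function $a$ with Fourier coefficients $a_k$, put $\|a\|_1=\sum\|a_k\|$ and $\|a\|_*=\sum(1+k^2)\|a_k\|$. Inequalities between matrices refer to the semidefinite order.

### 2.1 Assumptions

**Assumption 1.**

(a) $c_T:=p/T\to c\in(0,\infty)$, and $d,K$ are fixed.

(b) $f,f',\epsilon$ are independent centered stationary Gaussian series, and the $\epsilon_t$ are i.i.d. $N(0,I_p)$. Moreover $\|s\|_*,\|s'\|_*<\infty$ and $s>0$.

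(c) The matrices $s(\omega)$ have no common nontrivial invariant subspace in $\mathbb C^d$.

(d) $\psi(s)$ is a locally $C^2$ function of finitely many $\gamma(k)$, and $\psi(OsO^\top)=\psi(s)$ for orthogonal $O$. Its gradient $\phi$, defined by $\psi(s+h)=\psi(s)+\int\operatorname{tr}(\phi h)+O(\|h\|_1^2)$, is not zero.

Part (c) is vacuous for $d=1$. For $d>1$ it excludes a further splitting of $f$ into uncorrelated groups. The invariance in (d) is needed for identifiability, and it makes $N=\int s\phi$ symmetric. The main example is a simple nonzero eigenvalue of $\gamma(\tau)\gamma(\tau)^\top$. This is a spiked eigenvalue of the symmetrized lag-$\tau$ autocovariance matrix of $y_t$.

Let $\vartheta$ be the largest eigenvalue of $A\mapsto\int sAs=\sum_k\gamma(k)A\gamma(k)^\top$. By (c) and the Perron–Frobenius theorem for irreducible completely positive maps (Evans and Høegh-Krohn, 1978), it is simple and has an eigenmatrix $P>0$. Consider the equation

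$$c(I-Q)^{-1}+\int g=cI+\gamma(0),\qquad g=(s^{-1}+Q)^{-1},\tag{2.2}$$

and the following operators on $d\times d$ and $d\times(K-d)$ matrices:

$$\mathcal K(A)=c(I-Q)^{-1}A-\int gAs,\qquad\mathcal K'(A)=c(I-Q)^{-1}A-\int gAs'.$$

**Proposition 1.** *Equation (2.2) has a solution $0<Q<I$ if and only if $c<\vartheta$. The solution is unique, is analytic in $c$, and tends to $0$ as $c\uparrow\vartheta$. Moreover $\mathcal K(Q)=0$, and $\ker\mathcal K$ is one-dimensional for all $c$ outside a discrete subset of $(0,\vartheta)$.*

**Assumption 2.** $c<\vartheta$, $\ker\mathcal K$ is one-dimensional, and $\mathcal K'$ is invertible.

This is a separation condition, and the lower bound does not need it. For one factor it reduces to $c<\vartheta$. For independent scalar factors it also asks that $\int g(s-s_j)\ne0$ for every other factor $j$.

### 2.2 Notations and Preliminaries

A $d$-variate series is a vector in $\mathbb R^T\otimes\mathbb R^d$. A $p\times d$ matrix is identified with the vector of its rows in $\mathbb R^p\otimes\mathbb R^d$. The matrix $Y$ acts on the first tensor factor, and $d\times d$ matrices act on the second. We write $[a,b]=\sum_ia_ib_i^\top$, $\langle a,b\rangle=\operatorname{tr}[a,b]$ and $\operatorname{sym}D=(D+D^\top)/2$. For an operator $B$ on series, $\overline B=T^{-1}\sum_tB_{tt}$ is the average of its diagonal blocks.

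Let $\Gamma(a)$ be the block Toeplitz operator with symbol $a$, and put

$$\Gamma=\Gamma(s),\qquad W(a)=\Gamma(a)\{I+\Gamma(a)\}^{-1},\qquad H(a)=T^{-1}YW(a)Y^\top.$$

Products of Toeplitz operators with continuous symbols, and inverses of uniformly positive ones, are Toeplitz with the corresponding symbol up to $o(\sqrt T)$ in Frobenius norm (Gutiérrez-Gutiérrez and Crespo, 2012). Thus, up to end effects, $H(a)$ is a weighted sum of the sample autocovariance matrices of all lags.

An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(T^{-b})$ for every $b$. We write $\zeta\prec\eta$, or $\zeta=O_\prec(\eta)$, if $\|\zeta\|\le T^\varepsilon\eta$ w.o.p. for every $\varepsilon>0$.

Let $W$ be a symmetric operator on series and $\Lambda$ a symmetric $d\times d$ matrix. The pair is *$\delta$-admissible* if $\delta\le W\le\delta^{-1}$, $\|\Lambda\|\le\delta^{-1}$, and some $d\times d$ matrix $\xi'>0$ satisfies

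$$W^{-1}-\xi'\ge\delta,\qquad c_T\xi'^{-1}+\overline{(W^{-1}-\xi')^{-1}}\le\Lambda-\delta.$$

**Lemma 1.** *For a $\delta$-admissible pair, the iterates from $0$ of $F(\xi)=c_T\{\Lambda-\overline{(W^{-1}-\xi)^{-1}}\}^{-1}$ converge to the unique $0<\xi<\xi'$ such that*

$$\Lambda=c_T\xi^{-1}+\overline G,\qquad G=(W^{-1}-\xi)^{-1}.\tag{2.3}$$

*This fixed point is nondegenerate, and the derivatives of $\xi=\xi(W,\Lambda)$ of each order are bounded uniformly in $T$.*

## 3 Main results

### 3.1 The information bound

Define $V$ by (1.1), and let $\mathcal N$ be standard normal.

**Theorem 1.** *Let Assumption 1 hold, and let $\ell$ be bounded, continuous, even and nondecreasing on $[0,\infty)$. If $c<\vartheta$, every sequence of estimators $\check\psi$ satisfies*

$$\sup_{b>0}\ \liminf_{T\to\infty}\ \sup_{\|\check s-s\|_*\le b/\sqrt T}\ \sup_U\ \mathbb E_{\check s,U}\,\ell\big(\sqrt T\{\check\psi-\psi(\check s)\}\big)\ \ge\ \mathbb E\,\ell(\sqrt V\mathcal N).$$

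*If $c\ge\vartheta$, the left side is at least $\ell(\infty)$, so no estimator is locally uniformly $\sqrt T$-consistent. Both statements hold even when $U'$ and $s'$ are known.*

The least favorable direction is

$$h=2(s+Q^{-1})\phi(s+Q^{-1})-c^{-1}(Ls+sL),\qquad L=(Q^{-1}-I)N(Q^{-1}-I),\tag{3.1}$$

and $\int\operatorname{tr}(\phi h)=V$. Appendix A shows that

$$V\ge2\int\operatorname{tr}\{\phi(s+Q^{-1})\phi(s+I)\}.\tag{3.2}$$

Hence $V$ strictly exceeds the bound for known loadings, and $V\to\infty$ as $c\uparrow\vartheta$.

**Remark 1.** For $d=1$ we have $\vartheta=\sum_k\gamma(k)^2$, and $Q=q$ solves $(1-q)\int s^2/(1+qs)=c$. For the spiked eigenvalue $\psi=\gamma(\tau)^2$,

$$V=8\gamma(\tau)^2\Big\{\int\cos^2(\tau\omega)\,(s+q^{-1})^2-\frac{(1-q)^2}{cq^2}\gamma(\tau)^2\Big\}.$$

As the factor strength grows, $V/\psi^2$ tends to the variance in the CLT of Bi et al. (2022) for Gaussian factors. For autocorrelations, $N=0$. The panel is then worth exactly one univariate series, namely the factor plus white noise of variance $1/q$.

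**Remark 2.** Take $c=1$ and an AR(1) factor with coefficient $0.9$ and variance $\sigma^2$. Then $V$ is finite for $\sigma^2>0.324$, to three digits. The lag-one singular value separates from the noise only for $\sigma^2>0.782$ (Li, Wang and Yao, 2017), and the first principal component only for $\sigma^2>1$.

### 3.2 Central limit theorem for an efficient estimator

Given a positive definite $d\times d$ spectral density $\tilde s$, put $W=W(\tilde s)$ and proceed as follows.

**Step 1.** Let $\hat\lambda$ be the eigenvalue of $H(\tilde s)-\tilde s_0$ nearest to $c_T$, where $\tilde s_0=\int\tilde s$. Let $m$ be a unit eigenvector for it. Put $\Lambda=\tilde s_0+\hat\lambda I$ and $\xi=\xi(W,\Lambda)$.

**Step 2.** Compute

$$\hat f=WY^\top m,\qquad\hat z=Y^\top m-\xi\hat f,\qquad\hat\Omega=[m,m]-p^{-1}\xi[\hat f,\hat f]\xi.$$

**Step 3.** For $k\ge0$, put

$$\hat\gamma(k)=\hat\Omega^{-1/2}\Big\{\frac1T\sum_{t\le T-k}\hat z_{t+k}\hat z_t^\top-1_{k=0}[m,m]\Big\}\hat\Omega^{-1/2},\qquad\hat\gamma(-k)=\hat\gamma(k)^\top.$$

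Let $\hat\psi$ be $\psi$ evaluated at $\hat\gamma$. If some step is undefined, put $\hat\psi=0$.

The term $\xi\hat f$ removes the noise that $m$ has fitted. It is a reaction term in the sense of Thouless, Anderson and Palmer (1977), familiar in low-rank estimation (Lesieur, Krzakala and Zdeborová, 2017).

We call $\tilde s$ a *pilot* if $\|\tilde s-OsO^\top\|_1\prec T^{-1/3}$ for some orthogonal $O$, possibly random. A pilot may be computed from the same data.

**Theorem 2.** *Under Assumptions 1 and 2, for every pilot and uniformly in the loadings,*

$$\sqrt T\{\hat\psi-\psi(s)\}\Rightarrow N(0,V).$$

*The same holds, with centering $\psi(s_T)$, if the true spectral densities $(s_T,s_T')$ converge to $(s,s')$ in $\|\cdot\|_*$.*

A pilot requires no prior knowledge of the dynamics. List the positive definite $d\times d$ trigonometric polynomials with rational coefficients as $a^{(1)},a^{(2)},\dots$, each infinitely often. Run Steps 1–3 with $\tilde s=a^{(j)}$. *Accept* $j$ if $(W,\Lambda)$ is $1/j$-admissible and $\hat\Omega\ge1/j$. The *output* of an accepted $j$ is $\sum_{|k|\le T^{1/6}}\hat\gamma(k)e^{-ik\omega}$.

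**Proposition 2.** *(a) If $d=K$ and Assumptions 1 and 2 hold, the first output is a pilot.*

*(b) Suppose there are $K$ independent scalar factors, each satisfying Assumptions 1 and 2. For acceptance, require also that $\hat\lambda$ be at distance at least $1/j$ from all other eigenvalues. Stop when $K$ outputs have mutual $\|\cdot\|_1$-distances above $T^{-1/4}$. These outputs are pilots for the $K$ factors.*

*In both cases only a bounded number of $j$ are examined, w.o.p.*

**Proposition 3.** *Let $d=1$, and replace the Gaussian factors by independent linear processes $\sum_l\varphi_le_{t-l}$ with $\sum l^2|\varphi_l|<\infty$. Assume their innovations are i.i.d., standardized and have all moments. Then Proposition 2 holds, and Theorem 2 holds for fixed $(s,s')$ with variance $V+\kappa_4N^2$, where $\kappa_4$ is the fourth cumulant of the innovations of $f$.*

**Remark 3.** If $d=K$ and $c$ lies in the exceptional set of Proposition 1, discard a small fraction of the sample. Theorem 2 then gives a variance arbitrarily close to $V$. So for $d=K$ the bound of Theorem 1 is sharp for every $c<\vartheta$.

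### 3.3 Strategy of the proof

Appendix B controls the resolvent of the noise part of $H$. Appendix C shows that Steps 2 and 3 are accurate to order $T^{-1/2}$, up to $T^\varepsilon$, for every admissible weight. It follows that small errors in the weight do not affect $\hat\psi$ to first order. Appendix D gives $U$ the Haar law and shows that the posterior second moment of $U$ is described by one eigenvector and one resolvent. This yields the central identity.

**Proposition 4.** *Let $K=d$, let Assumptions 1 and 2 hold, and let $U$ be Haar distributed. Let $\dot\ell$ be the derivative of the log density of $Y$ with respect to $s$ in the direction (3.1). Clip $\hat\psi$ to a bounded interval having $\psi(s)$ in its interior. Then, for every pilot,*

$$\sqrt T\{\hat\psi-\psi(s)\}-T^{-1/2}\dot\ell\to0\quad\text{in }L^2.$$

*This remains true along sequences $s_T\to s$ in $\|\cdot\|_*$, with $h$ fixed.*

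Integrating this identity along $h$ makes the log-likelihood ratio asymptotically quadratic. Contiguity then forces asymptotic normality, so no separate variance calculation is needed.

## 4 Statistical application: autocovariance test

Consider two independent panels of length $T$ that satisfy Assumptions 1 and 2. Their dimensions and loading spaces may differ. We test $\psi(s_1)=\psi(s_2)$ against $\psi(s_1)>\psi(s_2)$.

For panel $i$, let $\hat V_i$ be (1.1) evaluated at the pilot, with $Q=I-\xi$ and $c$ equal to the dimension ratio of that panel. Put

$$Z=\sqrt T\,(\hat\psi_1-\hat\psi_2)\big/(\hat V_1+\hat V_2)^{1/2},$$

and reject when $Z$ exceeds the upper $\alpha$-quantile $z_\alpha$ of $\mathcal N$. No bootstrap is needed.

**Theorem 3.** *Let $\psi(s_1)=\psi(s_2)$ and $\kappa\ge0$. Along any sequence $(s_{1T},s_{2T})\to(s_1,s_2)$ in $\|\cdot\|_*$ with $\sqrt T\{\psi(s_{1T})-\psi(s_{2T})\}\to\kappa$, the rejection probability tends to*

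$$\mathbb P\{\mathcal N>z_\alpha-\kappa(V_1+V_2)^{-1/2}\}.\tag{4.1}$$

*There is such a sequence along which no test of asymptotic level $\alpha$, uniformly in the loadings, has worst-case power over the loadings asymptotically larger than (4.1).*

## Appendix A. Proofs of Proposition 1, inequality (3.2) and Lemma 1

**Proof of Proposition 1.** Let $\Lambda(Q)$ be the left side of (2.2), and put $\Phi(Q)=I-c\{cI+\gamma(0)-\int g\}^{-1}$. On $Q\ge0$, the map $\Phi$ is monotone and bounded above by $I-c\{cI+\gamma(0)\}^{-1}$. Its fixed points are the solutions of (2.2). If $c<\vartheta$, then $\Phi(\varepsilon P)=\varepsilon(\vartheta/c)P+O(\varepsilon^2)\ge\varepsilon P$ for small $\varepsilon$. The iterates therefore increase to a solution $Q>0$.

For any solution $Q>0$, the function $\theta\mapsto\Lambda(\theta Q)$ has a positive definite second derivative and takes the same value at $0$ and $1$. Hence

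$$\Lambda(\theta Q)<cI+\gamma(0)\ \ (0<\theta<1),\qquad\int gQg<c(I-Q)^{-1}Q(I-Q)^{-1}.\tag{A.1}$$

The first inequality gives $\Phi(\theta Q)>\theta Q$. Let $Q'>0$ be another solution, and let $\theta$ be maximal with $\theta Q\le Q'$. If $\theta<1$, then $Q'\ge\Phi(\theta Q)>\theta Q$, a contradiction. By symmetry, $Q=Q'$.

The second inequality shows that the positive map $D\mapsto c^{-1}(I-Q)(\int gDg)(I-Q)$ has spectral radius below one. So $Q$ is analytic in $c$ by the implicit function theorem.

Any solution $Q\ge0$ satisfies $cQ(I-Q)^{-1}=\int(s-g)\le\int sQs$. Taking the trace against $P$ shows that $Q=0$ if $c\ge\vartheta$. By compactness, $Q\to0$ as $c\uparrow\vartheta$.

Since $gQs=s-g$, we have $\mathcal K(Q)=0$. As $c\uparrow\vartheta$, $\mathcal K$ tends to $A\mapsto\vartheta A-\int sAs$, whose kernel is one-dimensional. An analytic family of matrices has its maximal rank outside a discrete set, which proves the last claim. ∎

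**Proof of (3.2).** Put $a=Q^{-1}-I$ and $\Sigma=s+Q^{-1}$. Then (2.2) reads $\int s\Sigma^{-1}s=ca^{-1}$. Apply the Cauchy–Schwarz inequality $\|\int\alpha\beta\|_F^2\le\|\int\alpha\alpha^*\|\int\|\beta\|_F^2$ with $\alpha=a^{1/2}s\Sigma^{-1/2}$ and $\beta=\Sigma^{1/2}\phi a^{1/2}$. This gives $\operatorname{tr}\{(Na)^2\}\le c\int\operatorname{tr}(\phi\Sigma\phi a)$, and $\Sigma-a=s+I$. ∎

**Proof of Lemma 1.** Consider the complex ball $\|\xi'^{-1/2}\xi\xi'^{-1/2}\|<1$. On it, $\operatorname{Re}(W^{-1}-\xi)\ge W^{-1}-\xi'$. Since $\operatorname{Re}(B^{-1})\le(\operatorname{Re}B)^{-1}$ when $\operatorname{Re}B>0$, we get $\operatorname{Re}(\Lambda-\overline G)\ge c_T\xi'^{-1}+\delta$. Hence $F$ maps the ball into a concentric ball of radius $1-\delta'$, with $\delta'$ independent of $T$.

By the theorem of Earle and Hamilton (1970), such a holomorphic map is a strict contraction in the Carathéodory metric, with a factor depending only on $\delta'$. The same holds after small complex perturbations of $(W,\Lambda)$, so Cauchy's estimates bound the derivatives. ∎

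## Appendix B. Estimates on resolvents

Let $E$ be a $(p-K)\times T$ standard Gaussian matrix. Define

$$R=(\Lambda-T^{-1}EWE^\top)^{-1},\quad M=T^{-1}E^\top RE,\quad\hat\xi=T^{-1}\sum_iR_{ii},\quad\hat G=W+WMW.$$

**Lemma 2.** *Let $(W,\Lambda)$ be deterministic and $\delta$-admissible. Then $0<R\le C$ and $\|E\|\le C\sqrt T$ w.o.p. For deterministic $B$ of bounded norm,*

$$\hat\xi-\xi\prec T^{-1},\qquad T^{-1}\operatorname{tr}B(M-\xi-\xi G\xi)\prec T^{-1},\qquad T^{-1}\operatorname{tr}B(\hat G-G)\prec T^{-1}.$$

The functions in this lemma are Lipschitz in $(W,\Lambda,B)$. A union bound over a net therefore makes the estimates uniform over bounded smooth families with a fixed number of parameters. We use this without further comment.

**Proof.** We use the following result of Bandeira, Boedihardjo and van Handel (2023, Section 2.1), combined with the formula of Lehner (1999). Let $\mathbb X=\mathbb X_0+\sum_ig_i\mathbb X_i$ be a symmetric $n\times n$ matrix with independent standard normal $g_i$. Put $\sigma^2=\|\sum\mathbb X_i^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries. With probability at least $1-e^{-u^2}$,

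$$\lambda_{\max}(\mathbb X)\le\inf_{D>0}\lambda_{\max}\Big(\mathbb X_0+D^{-1}+\sum_i\mathbb X_iD\mathbb X_i\Big)+C\{(v\sigma)^{1/2}(\log n)^{3/4}+vu\}.$$

Apply it to

$$\mathbb X=\begin{pmatrix}-\Lambda&EW^{1/2}/\sqrt T\\W^{1/2}E^\top/\sqrt T&-I\end{pmatrix},$$

for which $\sigma=O(1)$ and $v=O(T^{-1/2})$. Take $D$ block diagonal, with blocks $\theta\xi'/c_T$ and $(I-W^{1/2}\xi'W^{1/2})^{-1}$. The matrix inside the infimum is then block diagonal. Its blocks are at most

$$c_T\xi'^{-1}/\theta+\overline{(W^{-1}-\xi')^{-1}}-\Lambda\qquad\text{and}\qquad-(1-\theta)W^{1/2}\xi'W^{1/2}.$$

Both are uniformly negative for $\theta<1$ close to one. Thus $\lambda_{\max}(\mathbb X)\le-2\varepsilon$ w.o.p. for some $\varepsilon>0$, which gives the bounds on $R$ and $E$.

On the convex set $\{\lambda_{\max}(\mathbb X)\le-\varepsilon\}$, both $\hat\xi$ and $T^{-1}\operatorname{tr}BM$ are $C/T$-Lipschitz functions of $E$. By Gaussian concentration they fluctuate on the scale $1/T$. Let $\chi$ be a Lipschitz function of $\lambda_{\max}(\mathbb X)$ that equals $1$ below $-2\varepsilon$ and $0$ above $-\varepsilon$. Put $\xi_*=\mathbb E\chi\hat\xi$ and $M_*=\mathbb E\chi M$.

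Apply Gaussian integration by parts to the left factor $E^\top$ in $M$. This gives

$$M_*=\mathbb E\chi\hat\xi(I+WM)+O(T^{-1})=\xi_*(I+WM_*)+O(T^{-1})$$

in operator norm. The first error comes from differentiating the factor $E^\top$ inside $R$. Each of its $d^2$ blocks is $T^{-2}$ times a bounded sum of products of two matrices of norm $O(\sqrt T)$. The derivative of $\chi$ is negligible.

The partial trace of $(\Lambda-T^{-1}EWE^\top)R=I$ gives $\Lambda\hat\xi=(p-K)T^{-1}I+\overline{WM}$. So if $\xi_*\le\xi'$, then

$$M_*=(I-\xi_*W)^{-1}\xi_*+O(T^{-1}),\qquad\xi_*=F(\xi_*)+O(T^{-1}).$$

Now replace $\Lambda$ by $\Lambda+t$, keeping $\chi$, and let $t$ decrease from a large constant to $0$. Initially $\xi_*<\xi'$. The matrix $\xi_*$ is continuous in $t$, and $F$ takes values in a strictly smaller ball, so $\xi_*<\xi'$ throughout. The contraction property gives $\xi_*=\xi+O(T^{-1})$. Finally, $(I-\xi W)^{-1}\xi=\xi+\xi G\xi$ and $W+W(\xi+\xi G\xi)W=G$. ∎

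## Appendix C. Estimates on bilinear forms

Our procedures are invariant under rotations of $\mathbb R^p$, so take $(U,U')$ to be the first $K$ coordinate vectors. Let $X$ be the series formed by the first $K$ coordinates of $y_t$, and let $E$ be the remaining block of $Y$. Then $X$ is independent of $E$ and has covariance $I+\Gamma_K$, where $\Gamma_K=\Gamma(s\oplus s')$. For $B$ of bounded norm and independent of $X$, the Hanson–Wright inequality gives

$$\langle X,BX\rangle-\operatorname{tr}B(I+\Gamma_K)\prec\sqrt T.\tag{C.1}$$

For $A\in\mathbb R^{d\times K}$, let $AX$ be the series $(AX_t)$. Let $m(W,\Lambda,A)$ be the $p\times d$ matrix whose first $K$ rows form $A^\top$ and whose remaining rows form $\Delta=T^{-1}REW(AX)$. This $m$ solves the last $p-K$ rows of $T^{-1}YWY^\top m=\Lambda m$, and $\hat f=WY^\top m=\hat G(AX)$. The first $K$ rows hold if and only if

$$\hat{\mathcal K}(A):=\Lambda A-T^{-1}[\hat G(AX),X]=0.$$

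The operator $\hat{\mathcal K}$ is the Schur complement of $\Lambda-T^{-1}YWY^\top$, and it is symmetric. Its derivative under $\Lambda\mapsto\Lambda+t$ is the quadratic form $\|m\|^2$. So w.o.p. this derivative lies between $1$ and $C$.

**Lemma 3.** *Let $W$ be deterministic, and apply Steps 2 and 3 to $m(W,\Lambda,A)$. Uniformly over $\delta$-admissible $\Lambda$, bounded $A$ and $0\le k\le\sqrt T$, the following hold up to $O_\prec(T^{-1/2})$:*

$$\hat{\mathcal K}(A)=c_T\xi^{-1}A-\overline{GA\Gamma_K},\qquad\hat\Omega=AA^\top,$$

$$T^{-1}\sum_t\hat z_{t+k}\hat z_t^\top-1_{k=0}[m,m]=A\{\gamma(k)\oplus\gamma'(k)\}A^\top.$$

**Proof.** The first claim follows from (C.1), Lemma 2 and (2.3).

Put $\Sigma=A(I+\Gamma_K)A^\top$. We differentiate $T^{-1}\langle AX,\hat G\,AX\rangle$ with respect to $(W^{-1},\Lambda)$ in a bounded symmetric direction $(B,D)$. Since $\hat G=(W^{-1}-T^{-1}E^\top\Lambda^{-1}E)^{-1}$, the derivative is

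$$-T^{-1}\langle\hat f,B\hat f\rangle-\operatorname{tr}D[\Delta,\Delta].$$

By (C.1), it equals the derivative of $T^{-1}\operatorname{tr}\hat G\Sigma$ up to $O_\prec(T^{-1/2})$. By Lemma 2 and a finite difference with step $T^{-1/2}$, it equals the derivative of $T^{-1}\operatorname{tr}G\Sigma$ to the same accuracy. We choose two directions using (2.3).

First take $D=-\overline{GBG}$. Then $\xi$ is stationary and $G$ has derivative $-GBG$. Since $[m,m]=AA^\top+[\Delta,\Delta]$, we obtain

$$T^{-1}\langle\hat f,B\hat f\rangle=T^{-1}\operatorname{tr}GBG\,([m,m]+A\Gamma_KA^\top)+O_\prec(T^{-1/2}).$$

Now $\hat f=G\hat z$, and $GBG$ is an arbitrary bounded symmetric operator. The third claim follows.

Next let $B$ be a $d\times d$ matrix and take $D=-c_T\xi^{-1}B\xi^{-1}$. Then $\xi$ has derivative $B$ and $G$ is stationary. This gives $[\Delta,\Delta]=p^{-1}\xi[\hat f,\hat f]\xi+O_\prec(T^{-1/2})$, which is the second claim. ∎

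Put $\Lambda_0=\gamma(0)+c_TI$. By (A.1), the pair $(W(s),\Lambda_0)$ is admissible for large $T$, with $\xi'=I-Q/2$. Put

$$Q_T=I-\xi(W(s),\Lambda_0),\qquad A_0=(Q_T,0).$$

By (2.2), $I-Q$ is a fixed point of $F$ up to $o(1)$, so $Q_T\to Q$. Let $\Psi(a,\Lambda,A)$ be the result of Steps 2 and 3 applied to $m(W(a),\Lambda,A)$. Put $\psi^\circ=\Psi(s,\Lambda_0,A_0)$.

**Lemma 4.** *Let Assumptions 1 and 2 hold. There are $\varepsilon_0,\varepsilon_1>0$ such that the following hold w.o.p., simultaneously for all $(a,\Lambda)$ with $\eta:=\|a-s\|_1+\|\Lambda-\Lambda_0\|\le\varepsilon_0$.*

*(a) $\Lambda-H(a)$ has exactly one eigenvalue $\lambda$ in $[-\varepsilon_1,\varepsilon_1]$. It has an eigenvector $m(W(a),\Lambda-\lambda,A)$ with $|\lambda|+\|A-A_0\|\le C\eta+O_\prec(T^{-1/2})$.*

*(b) If $\eta\prec T^{-1/3}$, then $\Psi(a,\Lambda-\lambda,A)=\psi^\circ+O_\prec(T^{-7/12})$.*

**Proof.** (a) At $(W(s),\Lambda_0)$, the deterministic operator in Lemma 3 annihilates $A_0$, by (2.3) and $GQ_T\Gamma=\Gamma-G$. It converges to $\mathcal K\oplus\mathcal K'$, so its other eigenvalues are bounded away from zero. At $(W(a),\Lambda)$, the operator $\hat{\mathcal K}$ differs from it by at most $C\eta+O_\prec(T^{-1/2})$. Under $\Lambda\mapsto\Lambda+t$, the eigenvalues of $\hat{\mathcal K}$ increase at rates between $1$ and $C$. So exactly one of them crosses zero for $|t|\le\varepsilon_1$. The bounds follow by perturbation of a simple eigenvalue.

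(b) W.o.p., $\Psi$ has bounded second derivatives in a fixed neighborhood of $(s,\Lambda_0,A_0)$. Take a deterministic point within $O(T^{-1/4})$ of the center, and write $A=(A_1,A_2)$. By Lemma 3, at that point

$$\hat\gamma(k)=O\gamma(k)O^\top+O(\|A_2\|^2)+O_\prec(T^{-1/2}),\qquad O=(A_1A_1^\top)^{-1/2}A_1.$$

Hence $\Psi=\psi(s)+O_\prec(T^{-1/2})$ there. Finite differences with step $T^{-1/4}$ show that every partial derivative of $\Psi$ at the center is $O_\prec(T^{-1/4})$. This holds uniformly over the entries of $\Lambda$, $A$ and the Fourier coefficients $a_k$, $|k|<T$. Taylor's formula gives an error $O_\prec(T^{-1/4-1/3}+T^{-2/3})$. ∎

The estimator is unchanged by rescaling $m$ and by rotating the pilot. So for every pilot,

$$\hat\psi=\psi^\circ+O_\prec(T^{-7/12}).\tag{C.2}$$

All the constants above are uniform for $(s,s')$ in a small $\|\cdot\|_*$-neighborhood.

**Proof of Proposition 2.** (a) By Lemmas 3 and 4(a), a fixed $j_0$ is accepted w.o.p. if $a^{(j_0)}$ is close to $s$ and $j_0$ is large. Let $j\le j_0$ be accepted. Admissibility shows that its eigenvector has the form $m(W,\Lambda,A)$. Lemma 3 gives $AA^\top\ge1/(2j)$ and $\hat\gamma(k)=O\gamma(k)O^\top+O_\prec(T^{-1/2})$, with $O=(AA^\top)^{-1/2}A$. The $\|\cdot\|_1$-error of the output is therefore $O_\prec(T^{1/6-1/2})+O(T^{-1/3})$.

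(b) Here the deterministic operator in Lemma 3 is diagonal. If $\hat\lambda$ is isolated by $1/j$, monotonicity in $\Lambda$ shows that all but one of the eigenvalues of $\hat{\mathcal K}$ are bounded away from zero. So $A$ is within $O_\prec(T^{-1/2})$ of a coordinate axis, and the output is a pilot for the corresponding factor. By Lemma 4(a), each factor is found by some fixed $j$. Assumption 2 makes the $K$ spectral densities distinct, so the stopping rule selects one output for each. ∎

## Appendix D. Proofs of Proposition 4 and Theorems 1–3

### D.1 The posterior second moment

Let $K=d$ and let $U$ be Haar distributed. Put $W=W(s)$, $H=H(s)$ and $X=Y^\top U$, and write $\mathbb E_Y$ for expectation given $Y$. The posterior density of $U$ on the Stiefel manifold $\{[U,U]=I\}$ is proportional to $\exp(\frac T2\langle U,HU\rangle)$. Define

$$\Lambda_U=\operatorname{sym}[HU,U]+c_TI,\qquad\Lambda=\mathbb E_Y\Lambda_U.$$

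We have $[HU,U]=T^{-1}[WX,X]$ and $\overline{W(I+\Gamma)}=\gamma(0)$. So (C.1) gives $\Lambda_U-\Lambda_0\prec T^{-1/2}$. This uses the fact that the true $U$ is itself a draw from the posterior, often called the Nishimori identity. By Jensen's inequality for high moments,

$$\Lambda-\Lambda_0\prec T^{-1/2},\qquad\mathbb E_Y\|\Lambda_U-\Lambda\|^2\prec T^{-1}.\tag{D.1}$$

By Lemma 4, $\mathcal L=\Lambda-H$ has one small eigenvalue $\lambda$, with unit eigenvector $v$. Let $\Pi=vv^\top$. Let $\mathcal C$ be the inverse of $\mathcal L$ on $v^\perp$, extended by zero; it is bounded w.o.p. Put

$$m=(\mathbb E_Y\langle v,U\rangle^2)^{1/2}\,v.$$

**Lemma 5.** *We have $\lambda\|m\|^2\prec T^{-1}$. Uniformly over $Y$-measurable symmetric $B$ of bounded norm,*

$$\mathbb E_Y\langle U,BU\rangle=\langle m,Bm\rangle+T^{-1}\operatorname{tr}\mathcal CB+O_\prec(T^{-1}).$$

**Proof.** We work on the overwhelming $Y$-measurable event on which $H$ and $\mathcal C$ are bounded. For a bounded operator $D$, consider the tangent vector field

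$$\mathsf v(U)=DU-(\operatorname{sym}[DU,U])\,U.$$

The manifold has bounded codimension, so $\operatorname{div}\mathsf v=\operatorname{tr}D-p\langle U,DU\rangle+O(1)$. The derivative of the log posterior density along $\mathsf v$ is $T\langle HU,\mathsf v\rangle$. The sum of these two terms is $-T\varphi_D+O(1)$, where

$$\varphi_D=\langle(\Lambda_U-H)U,DU\rangle-T^{-1}\operatorname{tr}D.$$

The gradient of $\varphi_D$ is bounded. Integration by parts against $1$ and against $\varphi_D$ gives

$$\mathbb E_Y\varphi_D=O(T^{-1}),\qquad\mathbb E_Y\varphi_D^2=O(T^{-1}).$$

Take $D=\mathcal CB(I+\Pi)$. Since $\mathcal L\mathcal C=I-\Pi$,

$$\langle U,BU\rangle=\langle v,U\rangle^2\langle v,Bv\rangle+T^{-1}\operatorname{tr}\mathcal CB+\varphi_D-\langle(\Lambda_U-\Lambda)U,DU\rangle.\tag{D.2}$$

By (D.1), the last two terms have conditional second moments $O_\prec(T^{-1})$. For $B=I$ the left side is constant, so $\langle v,U\rangle^2$ has conditional variance $O_\prec(T^{-1})$. By (D.2), so does every bounded quadratic form in $U$.

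For any bounded $D$, the quantity $\mathbb E_Y\langle(\Lambda_U-\Lambda)U,DU\rangle$ is a sum of $d^2$ conditional covariances between entries of $\Lambda_U$ and such quadratic forms. It is therefore $O_\prec(T^{-1})$. Taking $\mathbb E_Y$ in (D.2) proves the second claim. The choice $D=\Pi$ proves the first. ∎

### D.2 Proof of Proposition 4

Put $\xi=\xi(W,\Lambda)$ and $\hat Q=I-\xi$. Then $\hat Q-Q_T\prec T^{-1/2}$ and $G=(\Gamma^{-1}+\hat Q)^{-1}$.

The operators $\mathcal L+\Pi$ and $I\oplus(\Lambda-T^{-1}EWE^\top)$ differ by bounded rank, and both have bounded inverses. So $\mathcal C$ and $0\oplus R$ differ by an operator of bounded rank and bounded norm. Lemma 2 therefore evaluates the traces in Lemma 5.

Taking $B$ to be a $d\times d$ matrix gives $[m,m]=\hat Q+O_\prec(T^{-1})$. In particular $\|m\|$ is bounded below, and so $\lambda\prec T^{-1}$. Compute $\hat f,\hat z,\hat\Omega$ from this $m$ and $\xi$. By Lemma 4(b) and (C.2), the resulting estimator differs from $\hat\psi$ by $O_\prec(T^{-7/12})$. We now expand it.

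Put $J=(I-\xi W)^{-1}=I+\xi G=(I+\Gamma)(I+\hat Q\Gamma)^{-1}$. Then $Y^\top m=J\hat z$ and $\hat f=G\hat z$. With $\Theta=\hat Q+\hat Q\Gamma\hat Q$, direct multiplication gives

$$G\Theta G=\Gamma-G,\qquad J\Theta J^\top+\xi+\xi G\xi=I+\Gamma.\tag{D.3}$$

Define the linear functionals

$$S(B)=T^{-1}\{\langle\hat z,B\hat z\rangle-\operatorname{tr}B\Theta\},\qquad\mathcal D(B)=T^{-1}\{\mathbb E_Y\langle X,BX\rangle-\operatorname{tr}B(I+\Gamma)\}.$$

Both depend only on the symmetric part of $B$. Below, $B$ is always a bounded smooth deterministic function of $\hat Q$. Apply Lemma 5 to $T^{-1}YBY^\top$, and use Lemma 2 and (D.3). This gives

$$\mathcal D(B)=S(J^\top BJ)+O_\prec(T^{-1}).\tag{D.4}$$

By (C.1), $\mathcal D(B)\prec T^{-1/2}$ for deterministic $B$. Taylor's formula shows that replacing $\hat Q$ by $Q_T$ inside $B$ changes $\mathcal D(B)$ by $O_\prec(T^{-1})$. In particular $S(B)\prec T^{-1/2}$. The equalities in the next two paragraphs hold up to $O_\prec(T^{-1})$.

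Let $D$ be a symmetric $d\times d$ matrix and $D'=\xi D\xi$. By (2.3), $\overline{\Gamma-G}=c_T\xi^{-1}\hat Q-(\Lambda-\Lambda_0)$. By the definition of $\Lambda$ and (D.4),

$$\operatorname{tr}D'(\Lambda-\Lambda_0)=\mathcal D(D'W)=S(J^\top D'G).$$

Insert these into the definition of $\hat\Omega$, using (D.3) and $J^\top-G=I-G\hat Q$. We get

$$\operatorname{tr}D(\hat\Omega-\hat Q^2)=c_T^{-1}S\big((I-G\hat Q)D'G\big).\tag{D.5}$$

The braces in Step 3 equal $\hat Q\gamma(k)\hat Q$ plus a matrix whose entries are values of $S$. By (D.5), $\hat\Omega^{-1/2}\hat Q$ is an orthogonal matrix times $I-\frac12\hat Q^{-1}(\hat\Omega-\hat Q^2)\hat Q^{-1}$. By the invariance of $\psi$, the estimation error is thus

$$S\big(\hat Q^{-1}\Gamma(\phi)\hat Q^{-1}\big)-\operatorname{tr}\{\hat Q^{-1}N\hat Q^{-1}(\hat\Omega-\hat Q^2)\}=S\big(\hat Q^{-1}\Gamma(\phi)\hat Q^{-1}-c_T^{-1}(I-G\hat Q)\hat LG\big).$$

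Here $\hat L$ is $L$ with $\hat Q$ in place of $Q$.

Now apply (D.4), together with $(I+\Gamma\hat Q)(I-G\hat Q)=I$ and $G(I+\hat Q\Gamma)=\Gamma$, and replace $\hat Q$ by $Q_T$. We obtain

$$\hat\psi-\psi(s)=\tfrac12\mathcal D\big((I+\Gamma)^{-1}\mathsf H(I+\Gamma)^{-1}\big)+O_\prec(T^{-7/12}),\tag{D.6}$$

where $L_T$ is $L$ with $Q_T$ in place of $Q$, and

$$\mathsf H=2(\Gamma+Q_T^{-1})\Gamma(\phi)(\Gamma+Q_T^{-1})-c_T^{-1}(L_T\Gamma+\Gamma L_T).$$

The score for $Y$ is the conditional expectation of the score with $U$ known. Hence

$$\dot\ell=\tfrac T2\mathcal D\big((I+\Gamma)^{-1}\Gamma(h)(I+\Gamma)^{-1}\big).$$

We have $\|\mathsf H-\Gamma(h)\|_F=o(\sqrt T)$, and $\mathbb E\mathcal D(B)^2\le C\|B\|_F^2/T^2$ for deterministic $B$. All terms in (D.6) have polynomially bounded moments, so its remainder is $o(T^{-1/2})$ in $L^2$. This proves the proposition. Every step is uniform along $s_T\to s$. ∎

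### D.3 Proofs of the theorems

Keep $K=d$. Let $s^{0}$, possibly depending on $T$, converge to $s$ in $\|\cdot\|_*$. Put $s^{t}=s^{0}+th/\sqrt T$. Let $P_t$ be the law of $Y$ under $s^{t}$ with Haar $U$.

Compute the clipped $\hat\psi$ with $\tilde s=s^{0}$, which is a pilot under every $P_t$. Put $\zeta=\sqrt T\{\hat\psi-\psi(s^{0})\}$. Since $\sqrt T\{\psi(s^{t})-\psi(s^{0})\}\to tV$, Proposition 4 gives

$$\partial_t\log\frac{dP_t}{dP_0}=\zeta-tV+r_t,\qquad\sup_{|t|\le b}\|r_t\|_{L^2(P_t)}\to0.$$

For known $U$, the likelihood ratios between any two of the $s^{t}$, $|t|\le b$, have bounded second moments. This is because the Gaussian covariances differ by $O(1)$ in Frobenius norm and by $o(1)$ in operator norm. By Jensen's inequality, the same is true of the $P_t$. So $r_t\to0$ in $L^1(P_0)$ uniformly in $|t|\le b$, and

$$\log\frac{dP_t}{dP_0}=t\zeta-\frac{t^2V}2+o_{P_0}(1).\tag{D.7}$$

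The likelihood ratios have mean one and are uniformly integrable. Taking $t=\pm1$ shows that $\zeta$ is tight. Every weak limit then has moment generating function $e^{t^2V/2}$. Hence $\zeta\Rightarrow N(0,V)$, and $(P_t)$ is locally asymptotically normal with information $V$.

**Proof of Theorem 2.** The law of $\hat\psi$ in the preceding argument does not depend on $U$. So by (C.2), the CLT holds for $\psi^\circ$ when $K=d$. For $K>d$, the statistic $\psi^\circ$ depends only on $E$ and the first $d$ coordinates of $X$. These data follow the model with $K=d$ and dimension $p-K+d$. Replacing $p$ by $p-K+d$ in the formulas changes $\psi^\circ$ by $O(T^{-1})$ w.o.p. The CLT for $\psi^\circ$ therefore holds for every $K$, and (C.2) transfers it to every pilot. ∎

**Proof of Theorem 1.** Reveal $U'$ and $s'$. The series $U'^\top y_t$ is then independent of the other coordinates and carries no information, so we may assume $K=d$.

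Suppose first that $c<\vartheta$ and $\ker\mathcal K$ is one-dimensional. Bound the supremum over $U$ from below by the Haar average. In the family (D.7), the parameter $\psi$ has derivative $V$ and the information is $V$. The local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5) gives the bound with variance $V^2/V=V$.

In the remaining cases, lengthen the sample to $\lceil T/\theta\rceil$ with $\theta<1$, which can only reduce the minimax risk. Choose $\theta$ so that $\theta c<\vartheta$ and $\theta c$ is not exceptional. This gives the bound with variance $\theta V(\theta c)$, where $V(\theta c)$ denotes (1.1) at the ratio $\theta c$. If $c<\vartheta$, let $\theta\to1$ and use continuity. If $c\ge\vartheta$, let $\theta c\uparrow\vartheta$ and use Proposition 1 and (3.2). ∎

**Proof of Theorem 3.** By Lemma 4, $\hat V_i\to V_i$ in probability. So (4.1) follows from Theorem 2 and independence.

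For the upper bound, reveal the nuisance loadings and give each $U$ the Haar law. Take $s_{1T}=s_1+th_1/\sqrt T$ and $s_{2T}=s_2-th_2/\sqrt T$, with $t=\kappa/(V_1+V_2)$. By (D.7), the joint log-likelihood ratio is asymptotically normal under the null, with variance $\kappa^2/(V_1+V_2)$ and mean equal to minus half of that. The Neyman–Pearson lemma and Le Cam's third lemma bound the average power by (4.1). ∎

## Appendix E. Proof of Proposition 3

Appendix C uses the law of $X$ only through (C.1), which holds for these linear processes. So Proposition 2 and (C.2) remain valid.

Let $x$ be the first coordinate of $X$. Given $E$, we have $\psi^\circ=\mathcal F(xx^\top)$, where $\mathcal F(\Sigma)$ is a smooth function of finitely many forms $T^{-1}\operatorname{tr}B_i\Sigma$ with bounded $B_i$. Let $T^{-1}\mathcal B$ be the gradient of $\mathcal F$ at $I+\Gamma$. Then

$$\sqrt T\{\psi^\circ-\psi(s)\}=\beta_T+T^{-1/2}\{\langle x,\mathcal Bx\rangle-\operatorname{tr}\mathcal B(I+\Gamma)\}+o_P(1),$$

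where $\beta_T$ and $\mathcal B$ are functions of $E$.

Write $f=\sum_jb_je_j$ with $b_j=(\varphi_{t-j})_{t\le T}$. By the CLT for quadratic forms in independent variables, the conditional characteristic function of this expression is $\exp\{iu\beta_T-u^2(v_T+\kappa_4w_T)/2\}+o_P(1)$, where

$$v_T=2T^{-1}\operatorname{tr}[\{\mathcal B(I+\Gamma)\}^2],\qquad w_T=T^{-1}\sum_j\langle b_j,\mathcal Bb_j\rangle^2.$$

The variables $\beta_T$ and $v_T$ are the same as for a Gaussian factor. By Theorem 2, it therefore suffices to show that $w_T\to N^2$ in probability.

The trace computations of Lemma 3 apply with $\Gamma+tD$ in place of $\Gamma$, for bounded deterministic symmetric $D$ and small $t$. They show that $\mathcal F(I+\Gamma+tD)$ equals $\psi$ evaluated at the averaged diagonals of $\Gamma+tD$, up to $O_\prec(T^{-1/2})$. A finite difference in $t$ gives

$$T^{-1}\operatorname{tr}\{\mathcal B-\Gamma(\phi)\}D\prec T^{-1/4}.$$

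On the convex set of Appendix B, $\mathcal B$ is $CT^{-1/2}$-Lipschitz in $E$. So each $\langle b_j,\mathcal Bb_j\rangle$ is within $O_\prec(T^{-1/2}\|b_j\|^2)$ of a constant. Take $D=\sum_j\pm b_jb_j^\top$, which is bounded, with the signs of these constants minus $\langle b_j,\Gamma(\phi)b_j\rangle$. We get

$$T^{-1}\sum_j|\langle b_j,\{\mathcal B-\Gamma(\phi)\}b_j\rangle|\to0.$$

Finally, $\langle b_j,\Gamma(\phi)b_j\rangle\to\int\phi s=N$ for $1\le j\le T$ away from the two ends, and the other $j$ contribute $o(1)$. Hence $w_T\to N^2$. ∎
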